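# Coverings of a very general curve and the surfaces containing them

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a very general complex curve of genus $g\ge 20000$, and let $H$ be a smooth curve on a smooth projective surface $W$ with $K_W\cdot H\le 0$. We prove that every non-constant morphism $H\to C$, of any degree, extends to $W$. For regular surfaces $g\ge1000$ suffices. Hence no finite covering of $C$ lies on a K3, Enriques, abelian, bielliptic, del Pezzo or toric surface. As an application, the Wahl map of a degree-$e$ covering of $C$ is surjective whenever the ramification divisor has degree less than $e(2g-2)$, and this bound is sharp.

## Introduction

It is a classical problem to decide which surfaces contain a curve with general moduli. A general curve of genus $g\le 9$ or $g=11$ lies on a K3 surface [MM, Mu]. In the other genera it does not. Indeed, the Wahl map $\bigwedge^2H^0(K_C)\to H^0(3K_C)$ of a curve on a K3 surface is not surjective [Wa1], while that of a general curve of genus $10$ or $\ge 12$ is surjective [CHM].

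One may ask whether this obstruction disappears on a finite covering. Is every curve the image of a smooth curve on a K3 surface, or on a rational surface with $K\cdot H\le0$? To our knowledge this has been open already for K3 surfaces. Counting parameters gives nothing, since the genus of the covering is unbounded. Theorems extending a morphism from a curve to a surface are due to Serrano [Se] and Paoletti [Pa], among others, but they require its degree to be small compared with $H^2$.

We answer the question for large genus, for all surfaces and all degrees at once.

**Main Theorem** (Theorem 4.4). *Let $C$ be a very general curve of genus $g\ge20000$. Let $H$ be a smooth curve on a smooth projective surface $W$ with $K_W\cdot H\le0$. Then every non-constant morphism $H\to C$ extends to a morphism $W\to C$. If $q(W)=0$, the same holds for $g\ge1000$, so that no such morphism exists.*

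We deduce a sharp version of the theorem of Ciliberto, Harris and Miranda for coverings of $C$, including all unramified ones (Theorem 5.2). We also show that no normal surface in a Fano threefold with free anticanonical system dominates $C$ (Corollary 5.3).

The proof runs as follows. Suppose that $H\to C$ does not extend. We first show that a fixed fraction of $H$ is positive enough to separate the points of a very general fibre (§2). We then find an adjoint system whose sections all have trace zero, which is a contradiction. If the covering is highly ramified, this system comes from a pencil on $C$ and an unstable bundle of rank $2$ (§3). Otherwise it comes from the deformations of $C$ and an unstable bundle of rank $3$ (§4).

The use of Bogomolov instability follows Lazarsfeld [La1] and Reider [Re]. Separating points through Seshadri constants is Demailly's method [De], and differentiating a moving singular curve is taken from Ein and Lazarsfeld [EL]. The trace argument is the one used for measures of irrationality in [BDELU].

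## Assumption

We work over $\mathbf C$, and smooth curves are projective and connected. The curve $C$ is very general of genus $g\ge1000$. A *datum* $(W,H,\varphi)$ consists of a smooth projective surface $W$, a smooth curve $H\subset W$ with $K\cdot H\le 0$, where $K=K_W$, and a morphism $\varphi:H\to C$ of degree $e\geq1$. **If $q(W)>0$ we assume $g\ge20000$.**

Let $R$ be the ramification divisor of $\varphi$. For $p\in C$ outside the branch locus, put $F_p=\varphi^{-1}(p)$. We have
$$n:=H^2=2g(H)-2-K\cdot H=e(2g-2)+\deg R-K\cdot H\ \ge\ e(2g-2).\tag{0.1}$$
In particular $H$ is nef and big. We use four properties of $C$.

**(P1)** The gonality of $C$ is $k=\lfloor (g+3)/2\rfloor$, and a pencil $|D|$ of degree $k$ satisfies $H^0(K_C-2D)=0$ [ACGH, Gi].

**(P2)** The Jacobian $J(C)$ is simple.

**(P3)** On $C\times C$, with fibres $f_1,f_2$ and diagonal $\Delta_C$, the class $(1+g/\lfloor\sqrt g\rfloor)(f_1+f_2)-\Delta_C$ is nef ([Ko]; see [La2, §1.5]).

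**(P4)** For every datum, each first order deformation of $C$ is induced by a first order deformation of $(W,H,\varphi)$.

To obtain (P4), note that all data are parametrized by countably many smooth varieties mapping to $M_g$. We choose $C$ without automorphisms and outside the critical values of these maps.

Let $\mathcal P$ be the cone of real divisor classes with $D^2>0$ and $D\cdot H>0$. Its elements are big, and every class with $D^2\ge0$ and $D\cdot H\ge0$ is pseudo-effective. We quote three standard theorems.

**(B1)** A vector bundle $\mathcal E$ of rank $r$ on $W$ with $2rc_2<(r-1)c_1^2$ has a saturated subsheaf $\mathcal E_1$ of rank $0<r_1<r$ with $c_1(\mathcal E_1)/r_1-c_1(\mathcal E)/r\in\mathcal P$ ([Bo]; [HL, Theorem 7.3.3]). Such a subsheaf is locally free.

**(B2)** No invertible subsheaf of $\Omega_W$ is big [Bo].

**(V)** If $M$ is a nef and big $\mathbf Q$-divisor on a smooth projective surface, then $H^1(K+\lceil M\rceil)=0$ [Sa].

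## 1. Numerical invariants of the surface

In this section we show that the Chern numbers of $W$ are small compared with $n$, unless $\varphi$ extends.

**Definition 1.1.** A datum is *minimal* if no $(-1)$-curve is disjoint from $H$. It is *inextensible* if $\varphi$ is not the restriction of a morphism $W\to C$.

Contracting $(-1)$-curves disjoint from $H$ turns an inextensible datum into a minimal inextensible one.

For a minimal datum, either $\kappa(W)=-\infty$ or $K\equiv0$. Indeed, if a pluricanonical divisor exists, then $H$ has degree $0$ on all its components, and these include every $(-1)$-curve. So $W$ is minimal, $K$ is nef and $K\cdot H=0$. The Hodge index theorem gives $K\equiv0$.

**Lemma 1.2.** *Let $\psi:H\to T$ be a morphism of degree $w$ onto a smooth curve, with graph $G\subset T\times W$. Let $Y\subset T\times W$ be an integral surface which dominates $T$, has degree $t\ge1$ over $W$, contains $G$, and is smooth at a general point of $G$. Let $\gamma$ be the degree of $H$ on the fibres of $Y\to T$. Then*
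$$\frac{w^2tn}{\gamma^2}-\frac{2wn}{\gamma}\ \le\ Y\cdot G+w(2g(T)-2)-n .$$

*Proof.* The fibres sweep out $W$, so $\gamma>0$. The normal bundle of $G$ is an extension of $N_{H/W}$ by $\psi^*T_T$, and has degree $n-w(2g(T)-2)$.

Blow up $G$, with exceptional divisor $E$. The strict transform of $Y$ has class $Y-E$. Let $f$ and $h$ be the pull-backs of a point of $T$ and of $H$. On a resolution of the strict transform we have
$$f^2=0,\quad hf=\gamma,\quad h^2=tn,\quad Ef=w,\quad Eh=n,$$
$$E^2=n-w(2g(T)-2)-Y\cdot G.$$
The class $E-(w/\gamma)h$ is orthogonal to $f$, so its square is $\le0$. This is the stated inequality. ∎

**Lemma 1.3.** *Suppose that $\pi:W\to B$ is a fibration with general fibre $\mathbf P^1$. Let $H\to T\to B$ be a factorization of $\pi|_H$, where $T\to B$ has degree $t$ and ramification divisor of degree $\varrho$.*

1. *We have $\varrho\ge(1-1/t)(2g(T)-2)$.*
2. *If $g\ge20000$, the datum is inextensible, and $T$ is the normalization of the image of $H$ in $B\times C$, then $t\ge140$.*

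*Proof.* (1) Apply Lemma 1.2 to $Y=T\times_BW$. Here $\gamma=wt$ and $Y\cdot G=-wt(2g(B)-2)$, so $w\varrho\ge(1-1/t)n$. Finally $n\ge 2g(H)-2\ge w(2g(T)-2)$.

(2) We have $t\ge2$, since $\varphi$ does not factor through $B$. Let $\chi:T\to C$ be the projection, of degree $d$. Write $T\times_BT=\Delta_T+\Sigma$, so that $\Sigma\cdot\Delta_T=\varrho$.

Since $T$ is birational to its image in $B\times C$, the divisors $\Sigma$ and $(\chi\times\chi)^*\Delta_C$ have no common component. Hence $Z=(\chi\times\chi)_*\Sigma$ satisfies $Z\cdot\Delta_C\ge\varrho$ and $Z\cdot f_i=(t-1)d$. By (1) and (P3),
$$\frac{t-1}{t}\,d\,(2g-2)\le\varrho\le2(t-1)d\Big(1+\frac g{141}\Big).$$
Thus $t\ge141(g-1)/(g+141)\ge140$. ∎

The main result of this section is the following.

**Theorem 1.4.** *For a minimal inextensible datum we have:*

1. *Either $W$ is birationally ruled over a curve of positive genus, or every morphism $W\to J(C)$ is constant.*
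2. *$H+3K$ is pseudo-effective, $c_2(W)\le n/50$ and $-K^2\le n/50$.*

*Proof.* If $W$ is rational or $K\equiv0$, then $q(W)\le2$, so (1) follows from (P2). If $K\equiv0$, then $c_2(W)\le24$, and (2) follows from $n\ge1998$.

Assume $\kappa(W)=-\infty$. Take a $K$-negative extremal curve $\ell$ for which $H\cdot\ell/(-K\cdot\ell)$ attains its least value $a$. Then $H+aK$ is nef by the cone theorem. If $\ell$ is a $(-1)$-curve, contract it and repeat with the image of $H$. The successive values of $a$ do not decrease.

We end with a surface $W_0$, which is $\mathbf P^2$ or a $\mathbf P^1$-bundle with fibre $F$. For the final value $a$,
$$H_0+aK_0\equiv\beta F,\qquad\beta\ge0,$$
where $\beta=0$ for $\mathbf P^2$. Write $H=H_0-\sum\mu_iE_i$ and $K=K_0+\sum E_i$, with $E_i$ the total exceptional divisors. Then $1\le\mu_i\le a$ by minimality and by construction, and
$$H+aK\equiv\beta F+\sum(a-\mu_i)E_i$$
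is pseudo-effective. Intersecting with $H$ and using $K\cdot H\le0$, we obtain
$$n\ge2a\beta+\sum\mu_i(a-\mu_i),\qquad \sum\mu_i\le-K_0\cdot H_0=aK_0^2+2\beta .$$

Suppose that $W$ is rational. Then $H$ has gonality at most $3a$, and at least $k$, so $a\ge g/6$. At most $18+4\beta/a$ of the $\mu_i$ exceed $a/2$. At most $(n-2a\beta)/(a-1)$ of them are $\le a/2$. Hence
$$-K^2\le c_2(W)\le22+\frac n{a-1}\le\Big(\frac{11}{g-1}+\frac6{g-6}\Big)n\le\frac n{50}.$$

Suppose that $W$ is ruled over a curve of positive genus. Then $2a=H\cdot F\ge140$ by Lemma 1.3. Now $0\le-K_0^2\le2\beta/a$, and at most $4\beta/a$ of the $\mu_i$ exceed $a/2$. Hence
$$c_2(W)\le-K^2\le\frac{6\beta}a+\frac{n-2a\beta}{a-1}\le\frac n{a-1}\le\frac n{50}.$$
In both cases $a\ge3$, so $H+3K$ is pseudo-effective. ∎

## 2. Separation of the points of a fibre

From here until Theorem 4.4 we fix a minimal inextensible datum. In this section we bound the Seshadri constant of $H$ along a fibre of $\varphi$.

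**Proposition 2.1.** *For all but countably many $p\in C$, every integral curve $\Gamma\subset W$ satisfies*
$$H\cdot\Gamma\ \ge\ 30\sum_{x\in F_p}\operatorname{mult}_x\Gamma .$$

*Proof.* Suppose not. By (0.1), a curve violating the inequality is different from $H$. The violating pairs $(p,\Gamma)$ form a countable union of constructible subsets of $C\times\operatorname{Hilb}(W)$. So one of these subsets contains an irreducible curve dominating $C$.

Let $T$ be the smooth projective model of this curve, and $b$ its degree over $C$. Let $Y\subset T\times W$ be the total space of the family $\{\Gamma_\tau\}_{\tau\in T}$. The family is not constant, since a fixed curve other than $H$ meets only finitely many fibres of $\varphi$. Thus $Y$ is integral, of some degree $t\ge1$ over $W$.

For general $\tau\in T$ over $p$, put
$$\nu_x=\operatorname{mult}_x\Gamma_\tau,\qquad w=\sum_{x\in F_p}\nu_x,\qquad\gamma=H\cdot\Gamma_\tau,\qquad c=\gamma/w<30 .$$

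**Step 1.** *The map $\varphi$ factors through $T$.* For general $x\in H$, let $s$ be the sum of the multiplicities at $x$ of the $b$ curves lying over $\varphi(x)$. Then $bw=se$.

Differentiating the equation of $Y$ along $T$ gives a non-zero section
$$\partial\in H^0\big(Y,\mathcal O(Y)\otimes K_T\big).$$
On a general $\Gamma_\tau$ this is a non-zero section of the normal bundle. Near $x\in F_p$ it is given by a function of multiplicity $\ge\nu_x-1$. Therefore $\Gamma_\tau^2\ge\sum\nu_x(\nu_x-1)$, as in [EL].

Add the inters\-ection numbers of $\Gamma_\tau$ with the other $b-1$ curves over $p$, which total at least $\sum\nu_x(s-\nu_x)$. By the Hodge index theorem and (0.1),
$$w(s-1)\le b\,\Gamma_\tau^2\le\frac{b\gamma^2}n<\frac{900\,bw^2}{e(2g-2)}<\frac{sw}2 .$$
So $s=1$. A general $x\in H$ thus lies on exactly one $\Gamma_\tau$ over $\varphi(x)$, and is a smooth point of it. This defines a morphism $\psi:H\to T$ of degree $w$, whose graph $G$ satisfies the hypotheses of Lemma 1.2.

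**Step 2.** *We have $t<k$.* Put $u=g(T)\ge g$. Since $n\ge2w(u-1)$, Lemma 1.2 gives
$$t\le2c+\frac{c^2}{n}\,Y\cdot G .$$
On $T\times H$, let $Y_0$ and $G_0$ be the projections of the classes of $Y$ and $G$ to the orthogonal complement of the two fibres. This complement is negative definite, and
$$Y\cdot G=\gamma+wt+Y_0\cdot G_0,\qquad G_0^2=-2wu .$$

If $q(W)=0$, then $Y_0=0$. So $t\le60+\frac{450}{u-1}(30+t)$, and $t<140<k$.

If $q(W)>0$, intersect the divisor of $\partial$ with the nef class $h$ pulled back from $H$. This gives $Y^2\cdot h\ge-\gamma(2u-2)$, so $-Y_0^2=2t\gamma-Y^2\cdot h\le2\gamma(t+u)$. By the Cauchy–Schwarz inequality,
$$Y_0\cdot G_0\le2w\sqrt{cu(t+u)}\le5.5\,w(2u+t).$$
Hence $t\le60+\frac{450}{u-1}(30+6.5t+11u)$. As $u\ge20000$, we get $t<6000<k$.

**Step 3.** The fibres of $Y\to W$ define a non-constant rational map
$$W\dashrightarrow\operatorname{Sym}^tT\to\operatorname{Sym}^tC .$$
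Since $t<k$, the Abel map $\operatorname{Sym}^tC\to J(C)$ is injective. We thus get a non-constant morphism $W\to J(C)$. By Theorem 1.4, $W$ is ruled over a curve $B$ of positive genus.

The rational map above is constant on a general fibre of the ruling, so the general $\Gamma_\tau$ is such a fibre. Then $T$ is the normalization of the image of $H$ in $B\times C$, its degree over $B$ is $t$, and $\gamma=wt$. Thus $t=c<30$, contrary to Lemma 1.3(2). ∎

**Theorem 2.2.** *Let $N$ be a divisor such that $N-\frac1{15}H$ is pseudo-effective. Then for very general $p$ the restriction map $H^0(W,K+N)\to H^0(F_p,K+N)$ is surjective.*

*Proof.* Let $N-\frac1{15}H=P+A$ be the Zariski decomposition. Since $H^2>0$, the curve $H$ is not a component of $A$. So we may assume that $F_p$ misses $A$.

Let $\sigma$ be the blow-up of $F_p$, with exceptional divisor $E$. The class $\sigma^*H-30E$ is nef by Proposition 2.1, and its square $n-900e$ is positive. Therefore
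$$\sigma^*(N-A)-2E=\sigma^*P+\tfrac1{15}(\sigma^*H-30E)$$
is nef and big. By (V), $H^1(\mathcal I_{F_p}(K+N-\lfloor A\rfloor))=0$, and the theorem follows. ∎

## 3. Coverings with large ramification

In this section we use a pencil on $C$ to bound $\deg R$. For a line bundle $\mathcal L$ on $C$ there is a trace map
$$\operatorname{Tr}:H^0(K_H\otimes\varphi^*\mathcal L)\to H^0(K_C\otimes\mathcal L).$$
Outside the branch locus, its value at $p$ is the sum of the values along $F_p$.

**Theorem 3.1.** *We have $\deg R-K\cdot H<0.071\,n$.*

*Proof.* It suffices to show that $4ek>\frac{14}{15}n$. Indeed, $4k\le2g+6$ then gives
$$e(2g-2)>\tfrac{999}{1003}\cdot\tfrac{14}{15}\,n>0.929\,n,$$
and we conclude by (0.1).

Suppose that $4ek\le\frac{14}{15}n$. Let $D$ be as in (P1), and let $u_0,u_1$ be sections generating $\varphi^*D$. The kernel of $\mathcal O_W^2\to\varphi^*D$ is a bundle with $c_1=-H$ and $c_2=ek$. By (B1) it contains a line bundle $\mathcal O(-M)$ with $M\cdot H<n/2$.

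So there are sections $s_0,s_1$ of $M$, not both zero, with $s_0u_0+s_1u_1=0$ on $H$. Their common divisor does not contain $H$, since $M\cdot H<n$. After removing it, we may assume that they have only finitely many common zeros. Then $M$ is nef, and still $M\cdot H<n/2$.

On $H$ we have $(s_0,s_1)=v\,(u_1,-u_0)$ for a non-zero section $v$ of $M|_H-\varphi^*D$. The zero scheme of $v$ lies in that of $(s_0,s_1)$, so $M\cdot H-ek\le M^2$.

Put $N=H-2M$ and $\lambda=N^2/n$. Then $\lambda\ge1-4ek/n\ge\frac1{15}$ and $N\in\mathcal P$. Moreover
$$(N-\lambda H)^2=4\lambda M^2\ge0,\qquad(N-\lambda H)\cdot H=2N\cdot M\ge0 .$$
So $N-\frac1{15}H$ is pseudo-effective.

Choose $p$ very general, so that $v$ has no zero on $F_p$. By Theorem 2.2, some section $z$ of $K+N$ is non-zero at exactly one point of $F_p$. Then $v^2z|_H\in H^0(K_H-2\varphi^*D)$ has non-zero trace. This contradicts (P1). ∎

## 4. Coverings with small ramification and the extension theorem

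In this section we use the deformations of $C$ to finish the proof. For an effective divisor $Z$ on $H$, put
$$\mathcal A_Z=\ker(\Omega_W\to K_H|_Z).$$
Then $c_1(\mathcal A_Z)=K$ and $c_2(\mathcal A_Z)=c_2(W)+\deg Z$. A section of $\Omega_W(K+H)$ restricts to a quadratic differential on $H$. For $Z\le R$ this gives evaluation maps
$$\operatorname{ev}_{Z,p}:H^0(\mathcal A_Z(K+H))\to H^0(F_p,2K_H).$$

**Lemma 4.1.** *The map $\operatorname{ev}_{R,p}$ is never surjective.*

*Proof.* Let $\theta\in H^0(\mathcal A_R(K+H))$. Its restriction $\bar\theta$ vanishes on $R$, so it is a section of $K_H\otimes\varphi^*K_C$. We show that $\operatorname{Tr}\bar\theta=0$.

Let $\xi\in H^1(T_C)$. By (P4) there is $\zeta\in H^1(T_W(-\log H))$ whose image $\zeta_H\in H^1(T_H)$ satisfies $d\varphi(\zeta_H)=\varphi^*\xi$. For the Serre pairings this means
$$\langle\xi,\operatorname{Tr}\bar\theta\rangle=\langle\varphi^*\xi,\bar\theta\rangle=\langle\zeta_H,\bar\theta\rangle .$$
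The last class, in $H^1(K_H)$, is the restriction of the contraction $\theta(\zeta)\in H^1(W,K+H)$. This group is zero by (V). ∎

Fix a divisor $0\le R_0\le R$ which is minimal with the property that $\operatorname{ev}_{R_0,p}$ is never surjective. Surjectivity is an open condition on $p$. So for general $p$, the map $\operatorname{ev}_{Z,p}$ is surjective for every effective $Z<R_0$.

**Lemma 4.2.** *The sheaf $\mathcal A_{R_0}$ has no invertible subsheaf $L$ with $L+\frac{14}{15}H$ pseudo-effective.*

*Proof.* Suppose that $L$ is one. Then $L+H$ is big, so by (B2) the map $L\to\Omega_W$ does not vanish along $H$. Since $L\cdot H>-n$, its restriction to $H$ does not factor through the conormal bundle. Hence $L\to K_H$ is non-zero, and is surjective along a general $F_p$.

Theorem 2.2 with $N=L+H$ now shows that $\operatorname{ev}_{R_0,p}$ is surjective for very general $p$, a contradiction. ∎

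**Lemma 4.3.** *For general $p$ there are a non-empty subset $F'\subset F_p$ and an exact sequence*
$$0\to\mathcal O(-H)\to\mathcal E\to\mathcal A_Z\to0,\qquad Z=R_0+F',$$
*with $\mathcal E$ locally free of rank $3$.*

*Proof.* For $Z'\le R$, Serre duality shows that $\operatorname{ev}_{Z',p}$ is surjective if and only if
$$\operatorname{Ext}^1(\mathcal A_{Z'},\mathcal O(-H))\to\operatorname{Ext}^1(\mathcal A_{Z'+F_p},\mathcal O(-H))$$
is surjective. So there is an extension $\mathcal E_0$ of $\mathcal A_{R_0+F_p}$ by $\mathcal O(-H)$ which does not come from $\mathcal A_{R_0}$.

Put $\mathcal E=\mathcal E_0^{\vee\vee}$. The map $\mathcal E\to\Omega_W$ has kernel $\mathcal O(-H)$. Its image contains $\mathcal A_{R_0+F_p}$, so it equals $\mathcal A_{R'+F'}$ for some $R'\le R_0$ and $F'\subset F_p$. The extension $\mathcal E_0$ is the pull-back of $\mathcal E$.

If $F'$ were empty, then $\mathcal E_0$ would come from $\mathcal A_{R'}$. The same would hold if $R'<R_0$, because $\operatorname{ev}_{R',p}$ is then surjective. In either case $\mathcal E_0$ would come from $\mathcal A_{R_0}\subset\mathcal A_{R'}$, contrary to its choice. ∎

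We are ready for the main theorem.

**Theorem 4.4.** *For every datum $(W,H,\varphi)$, the morphism $\varphi$ extends to $W$.*

*Proof.* Otherwise there is a minimal inextensible datum, to which all the preceding results apply. Take $p$ general and $\mathcal E$ as in Lemma 4.3. By Theorems 1.4 and 3.1,
$$\delta:=c_2(W)-\tfrac13K^2+\deg Z-\tfrac13K\cdot H\ \le\ \Big(\frac1{50}+\frac1{150}+0.071+\frac1{1998}\Big)n<\frac n{10}.$$
We have $c_1(\mathcal E)=K-H$ and $c_2(\mathcal E)=c_2(W)+\deg Z-K\cdot H$. Hence
$$3c_2(\mathcal E)-c_1(\mathcal E)^2=3\delta-n<0 .$$
Let $\mathcal E_1$ be a subsheaf given by (B1).

**Step 1.** *$\mathcal E_1$ has rank $2$, satisfies $4c_2\ge c_1^2$, and injects into $\mathcal A_Z$.*

Suppose that $L\subset\mathcal E$ is invertible with $L-\frac13(K-H)\in\mathcal P$. Since $H+3K$ is pseudo-effective, so is $L+\frac49H$. Thus $L\cdot H>-n$, and $L$ is not contained in $\mathcal O(-H)$. So $L$ injects into $\mathcal A_Z\subset\mathcal A_{R_0}$, contrary to Lemma 4.2. Applying (B1) also to $\mathcal E_1$, we get the first two assertions.

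If $\mathcal E_1$ meets $\mathcal O(-H)$, it contains it, being saturated. Its image in $\Omega_W$ then has rank $1$. The double dual $L'$ of this image satisfies $L'-\frac13(H+2K)\in\mathcal P$. So $L'$ is big, contrary to (B2).

**Step 2.** *The degeneracy divisor is small.* Let $D_p\sim K-c_1(\mathcal E_1)$ be the divisor of the determinant of $\mathcal E_1\to\Omega_W$. The determinant annihilates the cokernel, which surjects onto $K_H|_Z$. So $Z\subset D_p$ as schemes.

The quotient $\mathcal E/\mathcal E_1$ is torsion free of rank $1$, with first Chern class $D_p-H$. Therefore
$$c_2(\mathcal E)\ge\tfrac14(K-D_p)^2+(K-D_p)\cdot(D_p-H).$$
With $D'=D_p-\frac13K$ this reads
$$D'\cdot H-\tfrac34D'^2\le\delta<\frac n{10}.\tag{4.1}$$

Put $x=D'\cdot H/n\ge0$. The condition in (B1) says that $\frac13H-\frac12D'\in\mathcal P$, so $x<\frac23$. By the Hodge index theorem $D'^2\le x^2n$, and (4.1) gives $x<\frac15$. In particular $D_p$ does not contain $H$.

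By (4.1) and Theorem 1.4,
$$\big(\tfrac25H-D'\big)^2\ge\big(\tfrac4{25}-\tfrac45x+\tfrac43x-\tfrac2{15}\big)n>0,$$
$$\big(\tfrac3{20}H-K\big)^2\ge\big(\tfrac9{400}-\tfrac1{50}\big)n>0 .$$
Both classes have positive degree on $H$. Hence
$$\tfrac9{10}H-2D_p=2\big(\tfrac25H-D'\big)+\tfrac23\big(\tfrac3{20}H-K\big)\in\mathcal P.\tag{4.2}$$

**Step 3.** *For some $p$, the sheaf $\mathcal O(-2D_p)$ embeds in $\mathcal A_{R_0}$.* Let $s_p$ be the section defining $D_p$. It vanishes on the scheme $R_0$.

If $q(W)>0$, take $s_p^2\,\alpha$ for a non-zero holomorphic $1$-form $\alpha$.

If $q(W)=0$, then uncountably many of the $D_p$ are linearly equivalent. They are not all equal, since $D_p$ meets $F_p$ and does not contain $H$. For two distinct ones take $s_p\,ds_{p'}-s_{p'}\,ds_p$. This is a non-zero section of $\Omega_W(2D_p)$ which vanishes on $R_0$.

By (4.2), Step 3 contradicts Lemma 4.2. This proves the theorem. ∎

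**Remark 4.5.** (1) Some hypothesis on $K\cdot H$ is needed, since every curve lies on a blow-up of the plane. The theorem says nothing about the case $K\cdot H>0$.

(2) The bounds on $g$ have not been optimized. The theorem is false for $2\le g\le9$ and $g=11$ by [MM, Mu]. We do not know the least genus from which it holds.

## 5. Applications

In this section we apply Theorem 4.4 to special surfaces, to Wahl maps and to normal surfaces in threefolds.

**Corollary 5.1.** *Let $H$ be a smooth curve dominating $C$.*

1. *$H$ does not lie on a K3 surface, an Enriques surface, a rational surface with $-K$ nef, or a smooth projective toric surface.*
2. *For every plane model of $H$ of degree $d$, the multiplicities of the singular points, infinitely near ones included, add up to more than $3d$.*
3. *If $g\ge20000$, then $H$ does not lie on an abelian or bielliptic surface.*

*Proof.* On the surfaces in (1) and (3), a curve of genus $\ge2$ has $K\cdot H\le0$. None of these surfaces maps onto $C$. For (2), blow up the singular points. The strict transform has $K\cdot H=\sum\mu_i-3d$, where the $\mu_i$ are the multiplicities. ∎

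We next use the following theorem of Wahl [Wa2] and Arbarello, Bruno and Sernesi [ABS]. *A canonical curve of genus $\ge11$ and Clifford index $\ge3$ whose Wahl map is not surjective is a hyperplane section of a surface which is not a cone.*

**Theorem 5.2.** *Let $g\ge20000$, and let $\varphi:H\to C$ be any covering of degree $e$ with $\deg R<e(2g-2)$, for instance an unramified one. Then the Wahl map of $H$ is surjective. This fails for some coverings with $\deg R=e(2g-2)$.*

*Proof.* Suppose that the Wahl map is not surjective. The gonality of $H$ is at least $k>5$, so its Clifford index is at least $3$. Hence the canonical model of $H$ is a hyperplane section of a surface $S$ which is not a cone.

The surface $S$ is smooth along $H$. Take a resolution $W$ which is an isomorphism near $H$. Then $N_{H/W}=K_H$, so $K\cdot H=0$. By Theorem 4.4, $\varphi$ extends to $W$. By the discussion after Definition 1.1, $W$ has a ruling $\pi:W\to B$, and $\varphi$ factors through it. Let $m$ be the degree of $H\to B$.

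If $m=1$, then $\pi_*\mathcal O(H)$ is an extension of $K_H$ by $\mathcal O_H$, and all sections of $K_H$ lift. By Max Noether's theorem the extension splits. Then $S$ is a cone, which was excluded.

So $m\ge2$. Lemma 1.3(1) with $T=H$ gives $\deg R\ge g(H)-1$. By the Hurwitz formula this means $\deg R\ge e(2g-2)$.

For the last assertion, take the double covering $y^2=q$, where $q\in H^0(2K_C)$ has simple zeros. Here $\deg R=2(2g-2)$. The differentials on $H$ are spanned by $\varphi^*\alpha$ and $\varphi^*\beta/y$, with $\alpha\in H^0(K_C)$ and $\beta\in H^0(2K_C)$.

At a point of $R$, the Wronskian of two forms of the same type vanishes. That of a mixed pair is a fixed multiple of the value of $\alpha\beta$. By the residue theorem for $\alpha\beta/q$, these values satisfy a linear relation. But $H^0(3K_H)$ surjects onto $H^0(R,3K_H)$, since $\deg(3K_H-R)>2g(H)-2$. So the Wahl map is not surjective. ∎

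Chen, Lazarsfeld and Moretti [CLM] ask which surfaces have a normal birational model in $\mathbf P^3$. The next statement gives an obstruction which is uniform over Fano threefolds.

**Corollary 5.3.** *Let $V$ be a smooth Fano threefold with $|-K_V|$ base point free. Then no normal surface $S\subset V$ admits a dominant rational map to $C$.*

*Proof.* A general $W\in|-K_V|$ is a K3 surface. By Bertini's theorem, $H=W\cap S$ is a smooth connected curve. It avoids the finitely many points where $S$ is singular or a given dominant map $S\dashrightarrow C$ is undefined. Two general points of $S$ lie on such a curve, so $H\to C$ is not constant. This contradicts Corollary 5.1. ∎
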